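\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pio}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{Unbounded flows and optimal uniform $W^{1,p}$ estimates for the Stokes system with Navier boundary condition in $\C^{1,\beta}$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Stokes system in a bounded domain of $\R^3$ with the Navier slip condition and friction coefficient $\alpha$. We construct domains of class $\C^{1,1/2}$, as close to a ball as we wish, in which, for every bounded $\alpha\ge0$, some smooth compactly supported force produces an unbounded velocity whose gradient lies in no $L^p$ with $p>2$. The same happens for the stationary Navier--Stokes equations with a small force. The exponent $1/2$ is exact. In $\C^{1,\beta}$ domains with $\beta>1/2$ we prove a H\"older estimate, and a $W^{1,p}$ estimate in the optimal range $|1/p-1/2|<\beta-1/2$, both uniform with respect to constant $\alpha$.
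\end{abstract}

\section{Introduction and statement of main results}

Let $\Omega\subset\R^3$ be a bounded domain with $\C^1$ boundary $\Gamma$. We study the Stokes system with the Navier slip condition,
\begin{equation}\label{S}
\left\{
\begin{aligned}
&-\Delta u+\nabla\pi=F-\div f,\qquad \div u=0 &&\text{ in }\Omega,\\
&u\cdot n=0,\qquad [(2\D u-f)n]_\tau+\alpha u=0 &&\text{ on }\Gamma.
\end{aligned}
\right.
\end{equation}
Here $\D u$ is the symmetric gradient, $n$ is the outward unit normal, the index $\tau$ denotes the tangential part, and the friction coefficient $\alpha\ge0$ is bounded. Let $V$ be the space of divergence free fields in $H^1(\Omega)$ that are tangent to $\Gamma$. By a solution we mean a field $u\in V$ such that
\begin{equation}\label{weak}
\forall\varphi\in V,\qquad 2\int_\Omega\D u:\D\varphi+\int_\Gamma\alpha\,u\cdot\varphi=\int_\Omega f:\nabla\varphi+\int_\Omega F\cdot\varphi .
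\end{equation}
By Korn's inequality there is exactly one solution if $\alpha\ge\alpha_*>0$, or if no nonzero rigid motion is tangent to $\Gamma$.

We ask how smooth $\Gamma$ has to be for smooth data to give a bounded velocity, and for the estimate
\begin{equation}\label{Wp}
\|u\|_{W^{1,p}(\Omega)}+\|\pi\|_{L^p(\Omega)/\R}\le C\|f\|_{L^p(\Omega)}\qquad(F=0,\ f\in L^p\cap L^2)
\end{equation}
to hold with $C$ independent of $\alpha$.

The limit case $\alpha=\infty$ is the no-slip condition, for which class $\C^1$ is enough. Estimate \eqref{Wp} then holds for all $1<p<\infty$ \cite{GSS}, and the Stokes operator generates an analytic semigroup on each $L^q_\sigma(\Omega)$ \cite{GS}, with maximal regularity \cite{Liang}. The velocity is bounded even in Lipschitz domains of $\R^3$ \cite{BS,Shen26}. The Robin problem, which is the scalar model of \eqref{S}, also has a $W^{1,p}$ theory in $\C^1$ and rougher domains \cite{DL,YYY}. Amrouche, Conca, Ghosh and Ghosh \cite{ACGG} studied estimates for it that are uniform in $\alpha$, in $\C^1$ domains, and gave \eqref{S} as their motivation.

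For \eqref{S} itself, uniform estimates are treated in \cite{AACG} for $\C^{1,1}$ domains. Breit and Schwarzacher \cite{BrS} obtain $W^{1,p}$ estimates for a fixed $\alpha$ when the boundary charts belong to Sobolev multiplier classes. They need one more derivative than for no-slip, and they support this with examples. These works do not describe what a slip flow can do in a general $\C^1$ domain. Strong roughness turns slip into no-slip \cite{CFS}, so one might expect at least the velocity to stay bounded. Our main result shows that it does not.

\begin{theorem}\label{T1}
There is an exponent $q<\infty$ with the following property. Every smooth bounded domain of $\R^3$ can be approximated in $\C^{1,1/2}$ by domains $\Omega$, with boundary of class $\C^\infty$ except at one point, such that for every $0\le\alpha\in L^\infty(\Gamma)$ there is $F\in C_c^\infty(\Omega)$ for which the solution of \eqref{S} with $f=0$ satisfies
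\begin{equation}\label{bad}
u\notin L^q(\Omega)\qquad\text{and}\qquad\nabla u\notin L^p(\Omega)\quad\text{for every }p>2 .
\end{equation}
For all small $t>0$, \eqref{bad} also holds for every weak solution of the Navier--Stokes equations $-\Delta u+(u\cdot\nabla)u+\nabla\pi=tF$, $\div u=0$, with the same boundary conditions. For each $\lambda>0$ it holds as well for $\lambda u-\Delta u+\nabla\pi=F$, $\div u=0$, with a force $F$ depending on $\lambda$.
\end{theorem}

Thus the analogues of the theorems of De Giorgi and of Meyers both fail, although the coefficients are constant and the domain is better than $\C^1$. We know of no earlier example of this kind. It also follows that the Stokes semigroup with the Navier condition does not restrict to a strongly continuous semigroup on $L^q_\sigma(\Omega)$. Otherwise the resolvent would preserve $L^q_\sigma(\Omega)$ for large $\lambda$, whereas the Helmholtz projection of $F$ belongs to this space \cite{FMM}. Our $q$ is large, and we do not determine its best value.

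Any larger H\"older exponent of the normal removes the phenomenon, uniformly in the friction. In the next statement $\alpha_*>0$ is fixed. The value $\alpha_*=0$ is allowed if no nonzero rigid motion is tangent to $\Gamma$.

\begin{theorem}\label{T2}
Let $\frac12<\beta<1$, let $\Omega$ be of class $\C^{1,\beta}$, and let $\alpha\ge\alpha_*$ be a constant.\\
(i) If $F=0$ and $0<\beta_1<\beta$, then $\|u\|_{\C^{0,\beta_1}(\overline\Omega)}\le C\|f\|_{L^\infty(\Omega)}$.\\
(ii) Estimate \eqref{Wp} holds if $|\frac1p-\frac12|<\beta-\frac12$.\\
The constants are independent of $\alpha$. Moreover:\\
(iii) There is a $\C^{1,\beta}$ domain in which \eqref{Wp} fails for every constant $\alpha>0$ and every $p$ with $|\frac1p-\frac12|\ge\beta-\frac12$.
\end{theorem}

A bounded force is covered by (i). Indeed, fields in $V$ have mean zero, so we may subtract from $F$ its mean and write the result as $-\div f$ with $f\in W_0^{1,4}(\Omega)\subset L^\infty(\Omega)$. The two theorems therefore answer both questions completely in the H\"older scale. For $0<\beta<1$ and $p\ne2$:
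\begin{itemize}
\item smooth forces give bounded velocities in all $\C^{1,\beta}$ domains if and only if $\beta>\frac12$;
\item the uniform estimate \eqref{Wp} holds in all $\C^{1,\beta}$ domains if and only if $\beta>\frac12+|\frac1p-\frac12|$.
\end{itemize}
For a fixed $\alpha$, parts (ii) and (iii) are close to the results of \cite{BrS}. What Theorem \ref{T2} adds is the independence of $\alpha$ at this level of smoothness, and the H\"older bound down to $\beta>\frac12$. Note that $W^{1,p}$ estimates alone give boundedness only for $\beta>\frac23$.

\begin{remark}\rm
The uniform estimate of \cite{ACGG} is stated for arbitrary variable $\alpha\ge\alpha_*$, and it cannot hold in that generality. If $\alpha\to\infty$ on one half of a sphere and $\alpha=1$ on the other, the limit solves a mixed problem, whose solutions are in general not in $W^{1,4}$ (cf.\ \cite{Shamir}). This is why $\alpha$ is constant in Theorem \ref{T2}. No result of \cite{AACG,ACGG} is used below.
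\end{remark}

The proof of Theorem \ref{T1} has two ingredients. The first is that fine ribs act on the flow as a friction of rank one, directed across the ribs. This rugosity effect and its critical scaling are known from \cite{CFS,BFN,CLS}. We prove the version we need with Tartar's oscillating test functions. The second ingredient is that such a friction can accelerate the fluid. The friction matrix and the Oseen tensor are both nonnegative, but they do not commute, and their product can have a negative diagonal entry. Two patches of oblique ribs, mirror images of each other, then increase the velocity at a nearby point. Repeating them at all dyadic scales gives growth like a power. That a sign of the fundamental solution can produce boundary singularities was found, for fourth order equations, by Maz'ya and Nazarov \cite{MN}.

Theorem \ref{T2} is proved in Section 3. As in \cite{ACGG}, we pass from a boundary H\"older estimate to a weak reverse H\"older inequality, and then use the real variable method of \cite{CP,Shen05}.

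\section{Related results and proof of Theorem \ref{T1}}

We write $x=(x',x_3)$ and $v=(v',v_3)$, and we identify $a\in\R^2$ with $(a,0)$. Let $\Sigma_r=(-r,r)^2$ and $Q_r=\Sigma_r\times(0,r)$. For $\psi\in\C^1(\R^2)$ with $\psi(0)=0$ and $|\nabla\psi|\le\frac1{10}$, set
\[
S_\psi(y)=(y',y_3+\psi(y')),\qquad \Omega_r=S_\psi(Q_r),\qquad\Gamma_r=S_\psi(\Sigma_r).
\]
The set $\Omega_r$ is star-shaped with respect to a ball of radius $r/10$. Hence the constants in Korn's second inequality and in Bogovski\u{\i}'s solution of the divergence equation do not depend on $\psi$. We also use Kato's inequality
\begin{equation}\label{kato}
\int_{\R^2}\frac{|\varphi(y',0)|^2}{|y'|}\,dy'\le C\int_{\R^3_+}|\nabla\varphi|^2,\qquad\varphi\in L^6(\R^3_+).
\end{equation}

Let $\mathcal A$ be a nonnegative symmetric matrix function on $\Gamma_R$ such that $|x||\mathcal A(x)|$ is bounded. We call $u$ a \emph{local solution in $\Omega_R$ with friction $\mathcal A$ and force $H$} if $u\in H^1(\Omega_t)$ and $H\in L^{6/5}(\Omega_t)$ for all $t<R$, if $u$ is divergence free and tangent to $\Gamma_R$, and if
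\begin{equation}\label{loc}
2\int_{\Omega_R}\D u:\D\varphi+\int_{\Gamma_R}\mathcal Au\cdot\varphi=\int_{\Omega_R}H\cdot\varphi
\end{equation}
for all divergence free tangent $\varphi\in H^1$ with compact support in $\Omega_R\cup\Gamma_R$.

For $t<R$, de Rham's theorem gives a pressure $\pi$ with mean zero on $\Omega_t$ and
\begin{equation}\label{press}
\|\pi\|_{L^2(\Omega_t)}\le C\big(\|\nabla u\|_{L^2(\Omega_t)}+\|H\|_{L^{6/5}(\Omega_t)}\big).
\end{equation}
With the term $-\int\pi\div\varphi$ added on the left, \eqref{loc} holds for all tangent $\varphi\in H^1$ with compact support in $\Omega_t\cup\Gamma_t$. Indeed, $\div\varphi$ has mean zero, so $\varphi$ differs from a divergence free field by an element of $H_0^1(\Omega_t)$.

\begin{lemma}[{\bf Caccioppoli inequality}]\label{Lcac}
There is $\delta_0>0$ with the following property. Let $u$ be a local solution in $\Omega_1$ with force $H=-(b\cdot\nabla)u-\lambda u$, where $\|b\|_{L^3(\Omega_1)}+|\lambda|\le\delta_0$. Then
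\[
\|u\|_{H^1(\Omega_t)}\le C_t\|u\|_{L^2(\Omega_1)},\qquad t<1,
\]
with $C_t$ independent of $\psi$ and of the friction.
\end{lemma}

\begin{proof}
Let $\frac12\le s<t<1$, $Y(t)=\|u\|_{H^1(\Omega_t)}$ and $N=(t-s)^{-1}\|u\|_{L^2(\Omega_1)}$. Take a cut-off function $\eta$ with $\eta=1$ on $\Omega_s$, $\eta=0$ on $\Omega_1\setminus\Omega_t$ and $|\nabla\eta|\le C/(t-s)$. The function $\div(\eta^2u)=u\cdot\nabla\eta^2$ has mean zero on $\Omega_t$. So it equals $\div w$ for some $w\in H^1_0(\Omega_t)$ with $\|w\|_{H^1}\le CN$.

We test \eqref{loc} with $\eta^2u-w$. The friction term is nonnegative because $w$ has zero trace, and $\|H\|_{L^{6/5}(\Omega_t)}\le C\delta_0Y(t)$. Hence
\[
\|\D u\|^2_{L^2(\Omega_s)}\le CNY(t)+C\delta_0Y(t)\big(Y(t)+N\big).
\]
For small $\delta_0$, Korn's inequality gives $Y(s)^2\le\frac12Y(t)^2+CN^2$. The usual iteration \cite[Chapter V, Lemma 3.1]{Gia} concludes the proof.
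\end{proof}

We first build an accelerating friction on the flat wall. Recall the Oseen tensor
\[
U(y)=\frac1{8\pi}\Big(\frac I{|y|}+\frac{y\otimes y}{|y|^3}\Big).
\]
Let $\nu^\pm=(1,\mp4)$. Let $\zeta^+\in C_c^\infty(\R^2)$ be real, nonzero, and supported in a small disc centered at $(\frac34,\frac34)$ and contained in $\Sigma_1\setminus\overline{\Sigma}_{1/2}$. Put $\zeta^-(y_1,y_2)=\zeta^+(y_1,-y_2)$ and
\[
A_0=\sum_\pm(\zeta^\pm)^2\,\nu^\pm\otimes\nu^\pm,\qquad A(y')=\sum_{i\in\mathbb Z}2^iA_0(2^iy').
\]
Then $A$ is symmetric and nonnegative, $|A(y')|\le C/|y'|$ and $2A(2y')=A(y')$. Consider the $2\times2$ matrix
\[
M=\frac1{4\pi}\int_{\R^2}\Big(I+\frac{y'\otimes y'}{|y'|^2}\Big)A_0(y')\,\frac{dy'}{|y'|}.
\]
It commutes with the reflection $y_2\mapsto-y_2$, so it is diagonal, and the two patches contribute equally to its diagonal. At $y'=(\frac34,\frac34)$ we have
\[
\Big(I+\frac{y'\otimes y'}{|y'|^2}\Big)\nu^+\otimes\nu^+=\Big(-\frac12,-\frac{11}2\Big)\otimes(1,-4),
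\]
with diagonal entries $-\frac12$ and $22$. We fix the disc so small that
\begin{equation}\label{sign}
M=\operatorname{diag}(m_1,m_2),\qquad m_1<0<m_2 .
\end{equation}

For $v\in L^2(Q_r)$ define
\[
a(v,r)=(a_1(v,r),a_2(v,r))=\fint_{Q_r}v',\qquad X(v,r)=\Big(\fint_{Q_r}|v-a(v,r)|^2\Big)^{1/2}.
\]
Given constants $K$ and $\eps$, let $\K_r$ be the set of $v$ such that
\[
a_1(v,r)>0,\qquad|a_2(v,r)|\le a_1(v,r),\qquad X(v,r)\le K\eps\,a_1(v,r).
\]
Let $\K_r^\circ$ be the set where all three inequalities are strict. It is open in $L^2(Q_r)$.

To start the iteration we need a particular force. Take $\eta_0\in C_c^\infty(\R^3)$, even in $y_3$ and equal to $1$ on $(-2,2)^3$, and set
\[
\varphi_0=\big(\partial_2(y_2\eta_0),-\partial_1(y_2\eta_0),0\big),\qquad F_0=-\Delta\varphi_0 .
\]
On $(-2,2)^3$ we have $\varphi_0=e_1$ and $F_0=0$.

\begin{lemma}[{\bf Amplification on a flat wall}]\label{Lamp}
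There are $K\ge1$, $\theta=2^{-L}$ with an integer $L\ge2$, and $\eps\in(0,1)$, such that the following holds for $\psi=0$ and the friction $\eps A$.\\
(i) If $v\in L^6(\R^3_+)$, $\nabla v\in L^2(\R^3_+)$, and $v$ is a local solution with force $F_0$ in every $Q_R$, then $v\in\K_1^\circ$.\\
(ii) If $v\in\K_1$ is a local solution in $Q_1$ with zero force, then $v\in\K_\theta^\circ$ and
\[
a_1(v,\theta)>(1+\eps)\,a_1(v,1).
\]
\end{lemma}

\begin{proof}
We choose $K$, then $L$, then $\eps\le1/K$. The constants $C,C_0,C_1,C_2$ depend on none of them. Fields are extended to $y_3<0$ with $v'$ even and $v_3$ odd.

{\bf (i)} The field $\varphi_0$ has no shear stress on the wall. So $z=v-\varphi_0$ satisfies
\[
2\int_{\R^3_+}\D z:\D\varphi+\eps\int_{\R^2}Az'\cdot\varphi'=-\eps\int_{\R^2}A\varphi_0'\cdot\varphi'
\]
for all test fields $\varphi$. By reflection, density and \eqref{kato}, we may take $\varphi=z$, and $2\|\D z\|_{L^2}^2=\|\nabla z\|_{L^2}^2$. Thus $\|z\|_{L^6}\le C\|\nabla z\|_{L^2}\le C\eps$, which gives
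\[
|a(v,1)-(1,0)|+X(v,1)\le C_1\eps .
\]
This proves (i) as soon as $K\ge4C_1$.

{\bf (ii)} Let $a=a(v,1)$ and normalize $a_1=1$. The field $z=v-a$ satisfies $\|z\|_{L^2(Q_1)}\le2K\eps$, and $\|z\|_{H^1(Q_{1/2})}\le C$ by Lemma \ref{Lcac}. Traces of $H^{5/6}(Q_{1/2})$ lie in $L^3(\Sigma_{1/2})$, and $A\in L^{3/2}(\Sigma_{1/2})$. By interpolation,
\begin{equation}\label{Az}
\|Az'\|_{L^1(\Sigma_{1/2})}\le C(K\eps)^{1/6}.
\end{equation}

The extended field $z$ solves the Stokes system in $(-\frac12,\frac12)^3$ with the force $-2\eps A(a+z')$ carried by the plane $y_3=0$. Set
\[
\mathcal Sg(y)=-2\int_{\Sigma_{1/2}}U(y-\xi)g(\xi)\,d\xi,\qquad\text{so that}\qquad\|\mathcal Sg\|_{L^2((-1,1)^3)}\le C\|g\|_{L^1}.
\]
Then $h=z-\eps\mathcal S(Aa)-\eps\mathcal S(Az')$ solves the homogeneous Stokes system in $(-\frac12,\frac12)^3$. Its $L^2$ norm is at most $CK\eps$, and $h_3$ is odd. Interior estimates give
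\begin{equation}\label{h}
h_3(0)=0,\qquad|h(0)|+\sup_{Q_{1/4}}|\nabla h|\le C_2K\eps .
\end{equation}

By scaling, $\mathcal S(Aa)(y)=\sum_{i\ge1}Z(2^iy)$, where $Z(y)=-2\int_{\R^2}U(y-\xi)A_0(\xi)a\,d\xi$. The field $Z$ is bounded, it is smooth near $0$, and $Z(0)=-Ma$. Hence $|Z(y)+Ma|\le C|y|$ and $|Z(y)|\le C/|y|$. We use the first bound for $i\le L$ and the second for $i>L$, and obtain
\[
|\mathcal S(Aa)(y)+LMa|\le C\Big(1+\frac\theta{|y|}\Big),\qquad y\in Q_\theta .
\]
The right-hand side has quadratic mean at most $C_0$ on $Q_\theta$. Together with \eqref{Az} and \eqref{h}, this shows that $v=a-\eps LMa+h(0)+E$ on $Q_\theta$, where
\[
\Big(\fint_{Q_\theta}|E|^2\Big)^{1/2}\le\eps\Big(C_0+CK\theta+C\theta^{-3/2}(K\eps)^{1/6}\Big).
\]

Now fix $K=\max(4C_1,C_0+2)$. Choose $L$ so large that $CK\theta\le\frac12$ and $L|m_1|\ge2(C_2+1)K+2$. Then choose $\eps\le1/K$ so small that $C\theta^{-3/2}(K\eps)^{1/6}\le\frac12$ and $\eps Lm_2\le1$. Since $h(0)$ is horizontal, we get
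\[
X(v,\theta)\le(C_0+1)\eps<K\eps,\qquad|a(v,\theta)-a+\eps LMa|\le(C_2+1)K\eps .
\]
By \eqref{sign} and $|a_2|\le1$, it follows that
\[
a_1(v,\theta)\ge1+2\eps+(C_2+1)K\eps,\qquad|a_2(v,\theta)|\le1+(C_2+1)K\eps .
\]
This proves (ii).
\end{proof}

The constants $K$, $L$, $\eps$ are now fixed. Next we produce the friction $\eps A$ by ribs. Let $c>0$ be defined by $c^2|\nu^\pm|=\eps$, and put
\begin{equation}\label{wall}
\begin{aligned}
\Theta_i(y')&=c\,2^{-i}\sum_\pm\zeta^\pm(y')\sum_{4^i\le k<2\cdot4^i}2^{-3k/2}\sin(2^k\nu^\pm\cdot y'),\\
\psi(x')&=\sum_{i\ge i_0}2^{-i}\,\Theta_i(2^ix'),
\end{aligned}
\end{equation}
where $i_0$ is large. Since $\sum_k2^{-k/2}\min(1,2^kt)\le Ct^{1/2}$, we have $\|\Theta_i\|_{\C^{1,1/2}}\le C2^{-i}$. The $i$-th term of $\psi$ thus has $\C^{1,1/2}$ norm at most $C2^{-i/2}$, and
\begin{equation}\label{small}
\|\psi\|_{\C^{1,1/2}(\R^2)}\le C2^{-i_0/2},\qquad\psi(0)=0,\qquad\nabla\psi(0)=0 .
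\end{equation}
The function $\psi$ is smooth away from $0$. It is supported in the union of $\{0\}$ and a sequence of disjoint discs, which we call patches. Its dilates
\[
\psi_j(y')=2^j\psi(2^{-j}y')=\sum_{l\ge i_0-j}2^{-l}\,\Theta_{j+l}(2^ly')
\]
have uniformly bounded gradients, and $\nabla\psi_j\to0$ locally uniformly. Let $\Lambda=(-\Delta)^{1/2}$ on $\R^2$.

\begin{lemma}[{\bf Friction created by the ribs}]\label{Lrib}
Let $g\in C_c^\infty(\R^2\setminus\{0\};\R^2)$ and $\rho_j=g\cdot\nabla\psi_j$. Then
\begin{equation}\label{rib}
2(\Lambda\rho_j)\nabla\psi_j\longrightarrow\eps Ag\qquad\text{strongly in }H^{-1/2}(\R^2).
\end{equation}
The sequence $\rho_j$ is bounded in $H^{1/2}(\R^2)$. For $0\le s<\frac12$ there are $C,c'>0$, depending on $s$ and $g$, such that
\begin{equation}\label{fast}
\|\rho_j\|_{H^s(\R^2)}\le C\exp(-c'4^j).
\end{equation}
\end{lemma}

\begin{proof}
For $h$ in a bounded subset of $C_c^\infty(\R^2)$, $|\kappa|\ge1$, $|s|\le1$ and $\nu=\nu^\pm$, Plancherel's theorem gives
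\begin{equation}\label{planch}
\|he^{i\kappa\nu\cdot y'}\|_{H^s}\le C|\kappa|^s,\qquad
\big\|\Lambda(he^{i\kappa\nu\cdot y'})-|\kappa\nu|\,he^{i\kappa\nu\cdot y'}\big\|_{L^2}\le C .
\end{equation}
Only a fixed finite number of patches of $\psi_j$ meet the support of $g$. We compute the contribution of one of them, and by scaling we may take $l=0$. Write $\zeta,\nu$ for $\zeta^\pm,\nu^\pm$. On this patch
\[
\nabla\psi_j=2^{-j}\sum_\kappa|\kappa|^{-1/2}h_\kappa e^{i\kappa\nu\cdot y'},\qquad h_\kappa=\frac c2\Big(\zeta\nu+\frac{\nabla\zeta}{i\kappa}\Big),
\]
where $\kappa$ runs over the $2\cdot4^j$ numbers $\pm2^k$ with $4^j\le k<2\cdot4^j$. The first bound in \eqref{planch} gives \eqref{fast}. By the second, the contribution of the patch to $\Lambda\rho_j$ is
\[
|\nu|\,2^{-j}\sum_\kappa|\kappa|^{1/2}(g\cdot h_\kappa)e^{i\kappa\nu\cdot y'}
\]
plus a term that tends to $0$ in $L^2(\R^2)$. That term still tends to $0$ in $L^2$ after multiplication by $\nabla\psi_j$. The displayed sum is supported in the patch, and its product with $2\nabla\psi_j$ is
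\[
2|\nu|\,4^{-j}\sum_{\kappa,\kappa'}|\kappa|^{1/2}|\kappa'|^{-1/2}(g\cdot h_\kappa)\,h_{\kappa'}\,e^{i(\kappa+\kappa')\nu\cdot y'} .
\]
The terms with $\kappa'=-\kappa$ add up to a function that converges uniformly to $c^2|\nu|\zeta^2(g\cdot\nu)\nu=\eps\zeta^2(\nu\otimes\nu)g$. In the other terms $|\kappa+\kappa'|\ge|\kappa|/2$. By \eqref{planch}, their total norm in $H^{-1/2}$ is at most
\[
C4^{-j}\sum_{\kappa,\kappa'}|\kappa'|^{-1/2}\le C\sum_{k\ge4^j}2^{-k/2}\longrightarrow0 .
\]
This proves \eqref{rib}. Pairing \eqref{rib} with $g$ shows that $\int\rho_j\Lambda\rho_j$ is bounded.
\end{proof}

\begin{lemma}[{\bf Blow-up limit}]\label{Llim}
Let $j\to\infty$ along a subsequence. Let $u_j$ be local solutions in $S_{\psi_j}(Q_R)$ with forces $H_j$ and scalar frictions $\alpha_j$, where $\|\alpha_j\|_{L^\infty}\to0$. Suppose that, for every $t<R$,
\[
v_j:=u_j\circ S_{\psi_j}\rightharpoonup v\ \text{ in }H^1(Q_t),\qquad H_j\circ S_{\psi_j}\to H\ \text{ in }L^{6/5}(Q_t).
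\]
Then $v$ is a local solution in $Q_R$, for the flat wall, with friction $\eps A$ and force $H$. Moreover, if $g\in C_c^\infty(\Sigma_R\setminus\{0\};\R^2)$ and $\chi\in C_c^\infty(\Sigma_R)$ equals $1$ on the support of $g$, then
\begin{equation}\label{normal}
2\int_{\R^2}\chi\,v_{j,3}\,\Lambda\rho_j\longrightarrow\eps\int_{\R^2}Av'\cdot g .
\end{equation}
\end{lemma}

\begin{proof}
The tangency of $u_j$ means that $v_{j,3}=\nabla\psi_j\cdot v_j'$ on $\Sigma_R$. Hence $v_3=0$ there. Since $\chi v_j'\rightharpoonup\chi v'$ in $H^{1/2}(\R^2)$, \eqref{normal} follows from \eqref{rib}.

Fix $t<R$. The map $S_{\psi_j}$ has Jacobian one, and its differential tends uniformly to the identity on $Q_t$. Thus $\div v_j\to0$ in $L^2(Q_t)$. By \eqref{press}, we may assume that the pressures, composed with $S_{\psi_j}$, converge weakly in $L^2(Q_t)$. We denote them by $\pi_j$ and their limit by $\pi$. Changing variables in \eqref{loc}, we find
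\begin{equation}\label{approx}
\int_{Q_t}(2\D v_j-\pi_jI):\nabla\varphi_j=\int_{Q_t}H\cdot\varphi_j+o(1).
\end{equation}
This holds for every bounded sequence $\varphi_j\in H^1(Q_t)$, compactly supported in $Q_t\cup\Sigma_t$, with $\varphi_{j,3}=\nabla\psi_j\cdot\varphi_j'$ on $\Sigma_t$.

Let $\varphi$ be smooth, compactly supported in $Q_t\cup\Sigma_t$, zero near the origin, and such that $\varphi_3=0$ on $\Sigma_t$. Put $g=\varphi'(\cdot,0)$. Let $P_j$ be the harmonic extension of $\rho_j=g\cdot\nabla\psi_j$ to $\R^3_+$, and set
\[
W_j=P_je_3-y_3\nabla P_j,\qquad\varpi_j=-2\partial_3P_j .
\]
Direct differentiation shows that $(W_j,\varpi_j)$ solves the homogeneous Stokes system. On the wall, $W_j=\rho_je_3$ and $(2\D W_j-\varpi_jI)(-e_3)=2(\Lambda\rho_j)e_3$. Therefore, for every $w\in H^1(\R^3_+)$ with bounded support,
\begin{equation}\label{green}
2\int_{\R^3_+}\D W_j:\D w=2\int_{\R^2}w_3\,\Lambda\rho_j+\int_{\R^3_+}\varpi_j\div w .
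\end{equation}
By Plancherel's theorem,
\[
\|\nabla W_j\|_{L^2}+\|\varpi_j\|_{L^2}\le C\|\rho_j\|_{H^{1/2}},\qquad\sup_{y_3>0}\|W_j(\cdot,y_3)\|_{L^2}\le C\|\rho_j\|_{L^2}.
\]
So Lemma \ref{Lrib} gives $W_j\to0$ in $L^2(Q_t)$, and $\nabla W_j\rightharpoonup0$, $\varpi_j\rightharpoonup0$ in $L^2(Q_t)$.

Take a smooth $\chi$, compactly supported in $Q_t\cup\Sigma_t$ and equal to $1$ on the support of $\varphi$. Then $\varphi_j=\varphi+\chi W_j$ is admissible in \eqref{approx}, and $\int H\cdot\chi W_j\to0$. Since $\div W_j=0$ and $v_j\to v$ strongly in $L^2(Q_t)$,
\[
\int_{Q_t}(2\D v_j-\pi_jI):\nabla(\chi W_j)=2\int_{Q_t}\D(\chi v_j):\D W_j+o(1).
\]
We apply \eqref{green} with $w=\chi v_j$. Its last term tends to $0$, because $\div(\chi v_j)$ converges strongly in $L^2$. Its boundary term is given by \eqref{normal}. In the limit,
\[
\int_{Q_t}(2\D v-\pi I):\nabla\varphi+\eps\int_{\Sigma_t}Av'\cdot\varphi'=\int_{Q_t}H\cdot\varphi .
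\]
A point has zero capacity in $\R^3$. By density and \eqref{kato}, the identity extends to all tangent $\varphi\in H^1$ with compact support in $Q_t\cup\Sigma_t$.
\end{proof}

\begin{proposition}[{\bf Amplification on the rough wall}]\label{Pstep}
There are $j_0$ and $\delta_1>0$ with the following property. Let $j\ge j_0$, and let $u$ be a local solution in $S_{\psi_j}(Q_1)$ with scalar friction $\alpha$ and force $-(b\cdot\nabla)u-\lambda u$, where
\[
\|\alpha\|_{L^\infty}+\|b\|_{L^3}+|\lambda|\le\delta_1 .
\]
If $v=u\circ S_{\psi_j}\in\K_1$, then $v\in\K_\theta$ and $a_1(v,\theta)\ge(1+\eps)a_1(v,1)$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $v_j$, with $j\to\infty$ and $a_1(v_j,1)=1$, for which the three norms tend to $0$. They are bounded in $L^2(Q_1)$. By Lemma \ref{Lcac} they are bounded in $H^1(Q_t)$ for each $t<1$, so their forces tend to $0$ in $L^{6/5}(Q_t)$. A subsequence converges weakly in $L^2(Q_1)$ and in each $H^1(Q_t)$, and strongly in $L^2(Q_\theta)$, to some $v$.

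By lower semicontinuity, $v\in\K_1$ and $a_1(v,1)=1$. By Lemma \ref{Llim}, $v$ is a local solution with friction $\eps A$ and zero force. Lemma \ref{Lamp}(ii) gives $v\in\K^\circ_\theta$ and $a_1(v,\theta)>1+\eps$. These conditions are open in $L^2(Q_\theta)$, so they hold for $v_j$ when $j$ is large. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
We treat the Stokes and resolvent problems together, with a fixed $\lambda\ge0$.

{\bf (i) The domain.} Near a boundary point, the given smooth domain lies above the graph of a function $\psi^0(x')=O(|x'|^2)$. Cutting off $\psi^0$ so that it vanishes on a disc of radius $r$ changes it by $O(r^{1/2})$ in $\C^{1,1/2}$. On the flat piece so obtained we add the function $\psi$ of \eqref{wall}, with $i_0$ large. By \eqref{small}, the resulting domain $\Omega$ is as close as we wish to the given one. It is smooth except at $0$, and it coincides with $\{x_3>\psi(x')\}$ near $0$.

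Let $\mathcal R$ be a rigid motion tangent to $\Gamma$. Since $\Gamma$ contains an open piece of the plane $x_3=0$, we have $\mathcal R_3\equiv0$. So $\mathcal R$ is a planar rigid motion with $\mathcal R'\cdot\nabla\psi=0$. An orbit of $\mathcal R'$ on which $\psi\neq0$ stays in one patch, so it is a point or a circle centered in that patch. Thus $\mathcal R'$ vanishes somewhere in every patch, and $\mathcal R=0$. Consequently the problem is coercive on $V$ for every $\alpha\ge0$.

{\bf (ii) The force.} Let $u^{(j)}$ be the solution with force $F^{(j)}(x)=4^jF_0(2^jx)$. Then
\[
\|u^{(j)}\|_{H^1(\Omega)}\le C\|F^{(j)}\|_{L^{6/5}(\Omega)}\le C2^{-j/2}.
\]
Hence the fields $u_j(y)=u^{(j)}(2^{-j}y)$ are bounded in $L^6(2^j\Omega)$, and their gradients are bounded in $L^2(2^j\Omega)$. For each $R$ and large $j$, $u_j$ is a local solution in $S_{\psi_j}(Q_R)$, with friction $2^{-j}\alpha(2^{-j}\cdot)$ and force $F_0-4^{-j}\lambda u_j$. By Lemma \ref{Llim}, a subsequence of $u_j\circ S_{\psi_j}$ converges in $L^2(Q_1)$ to a field that satisfies the hypotheses of Lemma \ref{Lamp}(i).

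We can therefore fix $J\ge j_0$ such that
\[
2^{-J}\|\alpha\|_{L^\infty}+4^{-J}\lambda\le\delta_1/2\qquad\text{and}\qquad u^{(J)}\circ S_\psi\in\K^\circ_{2^{-J}} .
\]
Multiplying $F^{(J)}$ by a suitable cut-off function, we obtain $F\in C_c^\infty(\Omega)$ as close to $F^{(J)}$ in $L^2(\Omega)$ as we wish. The force $F$ vanishes on $\Omega_{2^{-J}}$. We choose it so close that the corresponding solution $u$ still satisfies $v:=u\circ S_\psi\in\K^\circ_{2^{-J}}$.

{\bf (iii) Growth of the velocity.} Let $r_k=2^{-J}\theta^k$. We apply Proposition \ref{Pstep} to $u(r_k\,\cdot)$, with $j=J+kL$, for $k=0,1,\dots$. This gives
\begin{equation}\label{grow}
v\in\K_{r_k},\qquad a_1(v,r_k)\ge(1+\eps)^ka_1(v,r_0)=c_0r_k^{-\gamma},\qquad\gamma=\frac{\log(1+\eps)}{\log(1/\theta)},
\end{equation}
with $c_0>0$. If $u\in L^q(\Omega)$, H\"older's inequality gives $a_1(v,r)=o(r^{-3/q})$. Hence $u\notin L^q(\Omega)$ for $q=3/\gamma$, which is an absolute constant.

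{\bf (iv) The gradient.} Suppose that $\nabla u\in L^p(\Omega)$ for some $p>2$. For $j=J+kL$ set $v_j=v(2^{-j}\cdot)/a_1(v,2^{-j})$. As in the proof of Proposition \ref{Pstep}, a subsequence converges to a local solution $v_\infty\in\K_1$ with friction $\eps A$ and zero force. By scaling and \eqref{grow}, $\|v_j\|_{W^{1,p}(Q_1)}\le C2^j$.

Take $g$ and $\chi$ as in Lemma \ref{Llim}, and $0<\sigma<\frac12-\frac1p$. The trace theorem gives $\|\chi v_{j,3}\|_{H^{1/2+\sigma}(\R^2)}\le C2^j$. By \eqref{fast},
\[
\Big|\int_{\R^2}\chi\,v_{j,3}\,\Lambda\rho_j\Big|\le C2^j\|\rho_j\|_{H^{1/2-\sigma}}\longrightarrow0 .
\]
Since $g$ is arbitrary, \eqref{normal} shows that $Av_\infty'=0$ on $\Sigma_1$. So $v_\infty$ is a local solution with zero friction, and by reflection it is smooth near $0$. But $A$ is invariant under dyadic scaling, so Lemma \ref{Lamp}(ii) can be iterated, and it gives $a_1(v_\infty,\theta^k)\to\infty$. This is a contradiction.

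{\bf (v) The Navier--Stokes equations.} Let $\lambda=0$, and let $u_t\in V$ be a weak solution with force $tF$. Testing with $u_t$ gives $\|u_t\|_{H^1}\le Ct$, and then $\|u_t/t-u\|_{H^1}\le Ct$. For small $t$ we therefore have $u_t\circ S_\psi\in\K^\circ_{2^{-J}}$ and $\|u_t\|_{L^3(\Omega)}\le\delta_1/2$. We regard $u_t$ as a solution of the linear problem with drift $b=u_t$. The rescaled drift $r\,b(r\,\cdot)$ has $L^3$ norm $\|b\|_{L^3(\Omega_r)}$, which is at most $\delta_1/2$ and tends to $0$ with $r$. Steps (iii) and (iv) now apply to $u_t$ without change.
\end{proof}

\section{Uniform estimates and proof of Theorem \ref{T2}}

In this section $\alpha$ is a constant, and no constant $C$ depends on it. We begin with the flat wall.

\begin{lemma}[{\bf Lipschitz estimate on a flat wall}]\label{Lflat}
Let $\psi=0$, and let $z\in H^1(Q_r)$ be a local solution with friction $\alpha\ge0$ and zero force. Then
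\[
\sup_{Q_{r/2}}\Big(|\nabla z|+\frac{\alpha|z|}{1+\alpha y_3}\Big)\le C\Big(\fint_{Q_r}|\nabla z|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Tangential difference quotients of $z$ are again local solutions. By Lemma \ref{Lcac} and induction, each tangential derivative of $z$ of order at least one is bounded in $H^1(Q_{3/4})$ by a multiple of $\|\nabla z\|_{L^2(Q_1)}$. So the trace of $z-\fint_{Q_1}z$ obeys such a bound in every $H^k(\Sigma_{3/4})$.

Local regularity for the Stokes system with Dirichlet data \cite[Section IV.5]{Galdi} now shows that $z$ is smooth on $\overline Q_{1/2}$, with $|\nabla z|\le C\|\nabla z\|_{L^2(Q_1)}$ there. On $\Sigma_{1/2}$ the boundary conditions read $z_3=0$ and $\alpha z'=\partial_3z'$, which bounds $\alpha|z|$ on the wall. Finally, $|z(y)|\le|z(y',0)|+y_3\sup_{Q_{1/2}}|\nabla z|$.
\end{proof}

Let $\Omega$ be of class $\C^{1,\beta}$, and fix $\frac12<\beta_1<\beta_2<\beta$. Let $d(x)$ be the distance to $\Gamma$, and put
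\[
\mu(t)=t^{\beta_2-1}+\frac\alpha{1+\alpha t},\qquad G_u=|\nabla u|+\mu(d)|u| .
\]
Note that $\mu(2t)\le\mu(t)\le2\mu(2t)$. For $g\in H^1(0,r)$ and $\frac12<s<1$ we have
\begin{align}
\int_0^rt^{2s-2}|g|^2&\le Cr^{2s}\int_0^r\big(|g'|^2+r^{-2}|g|^2\big),\label{H1}\\
\int_0^r\frac{\alpha^2|g|^2}{(1+\alpha t)^2}&\le C\alpha|g(0)|^2+C\int_0^r|g'|^2,\label{H2}\\
\alpha|g(0)|^2&\le C\int_0^r\Big(|g'|^2+\frac{\alpha^2|g|^2}{(1+\alpha t)^2}+r^{-2}|g|^2\Big).\label{H3}
\end{align}
The first follows from the bound for $\sup|g|$. The second is Hardy's inequality for $g-g(0)$. The third is the trace inequality on $(0,\min(r,1/\alpha))$. By \eqref{H1}, \eqref{H2} and the energy estimate, the solution of \eqref{S} with $F=0$ satisfies
\begin{equation}\label{L2}
\|G_u\|_{L^2(\Omega)}\le C\big(\|u\|_{H^1(\Omega)}+\alpha^{1/2}\|u\|_{L^2(\Gamma)}\big)\le C\|f\|_{L^2(\Omega)} .
\end{equation}

\begin{proposition}[{\bf Boundary decay estimate}]\label{Pdec}
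There is $r_0>0$, independent of $\alpha$, such that for $x_0\in\Gamma$ and $0<s<r\le r_0$ the solution of \eqref{S} with $F=0$ satisfies
\[
\Big(\fint_{\Omega\cap B(x_0,s)}G_u^2\Big)^{1/2}\le C\Big(\frac rs\Big)^{1-\beta_1}\Big[\Big(\fint_{\Omega\cap B(x_0,r)}G_u^2\Big)^{1/2}+\|f\|_{L^\infty(\Omega\cap B(x_0,r))}\Big].
\]
\end{proposition}

\begin{proof}
{\bf (i) Flattening.} Choose coordinates in which $x_0=0$ and $\Omega$ is locally $\{x_3>\psi(x')\}$, with $\psi\in\C^{1,\beta}$, $\psi(0)=0$ and $\nabla\psi(0)=0$. With a standard mollifier $\omega$ on $\R^2$, set
\[
\Psi(y)=\int_{\R^2}\psi(y'-y_3\xi)\,\omega(\xi)\,d\xi,\qquad\Phi(y)=(y',y_3+\Psi(y)).
\]
Then $|\nabla\Psi(y)|\le C|y|^\beta$ and $|\nabla^2\Psi(y)|\le Cy_3^{\beta-1}$. For small $r$, $\Phi$ is a $\C^1$ diffeomorphism of $Q_r$ onto a one-sided neighborhood of $x_0$, and $d(\Phi(y))$ is comparable to $y_3$. The Piola transform
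\[
(\Pio w)\circ\Phi=(\det D\Phi)^{-1}D\Phi\,w
\]
and its inverse preserve the divergence free and tangency conditions. On $Q_r$,
\begin{equation}\label{piola}
|(\Pio w)\circ\Phi-w|\le Cr^\beta|w|,\qquad|(\nabla\Pio w)\circ\Phi-\nabla w|\le C\big(r^\beta|\nabla w|+y_3^{\beta-1}|w|\big).
\end{equation}
By \eqref{H1}, $\Pio$ is an isomorphism between the $H^1$ spaces. Write $u=\Pio w$ and $G_w=|\nabla w|+\mu(y_3)|w|$. Then $G_w$ is comparable to $G_u\circ\Phi$, and the right-hand side of the second inequality in \eqref{piola} is at most $Cr^{\beta-\beta_2}G_w$.

{\bf (ii) Comparison.} Let $V_r$ be the space of divergence free fields in $H^1(Q_r)$ that are tangent on $\Sigma_r$ and vanish on the other faces. We equip it with the scalar product
\[
\langle w,\varphi\rangle_\alpha=2\int_{Q_r}\D w:\D\varphi+\alpha\int_{\Sigma_r}w\cdot\varphi
\]
and the corresponding norm $\|\cdot\|_\alpha$. For $\varphi\in V_r$ we have $2\|\D\varphi\|_{L^2}^2=\|\nabla\varphi\|_{L^2}^2$, by reflection. So Poincar\'e's inequality, \eqref{H1} and \eqref{H2} give
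\[
\|G_\varphi\|_{L^2(Q_r)}\le C\|\varphi\|_\alpha,\qquad\|(\nabla\Pio\varphi)\circ\Phi-\nabla\varphi\|_{L^2(Q_r)}\le Cr^\beta\|\varphi\|_\alpha .
\]
We test \eqref{weak} with $\Pio\varphi$, extended by zero, and change variables. This yields
\[
|\langle w,\varphi\rangle_\alpha|\le C\Big(r^{\beta-\beta_2}\|G_w\|_{L^2(Q_r)}+r^\beta\alpha^{1/2}\|w\|_{L^2(\Sigma_r)}+\|f\|_{L^2(\Phi(Q_r))}\Big)\|\varphi\|_\alpha .
\]
By \eqref{H3} and $r^{-1}\le r^{-\beta_2}\mu(y_3)$, the second term in the bracket is bounded by a multiple of the first. Define $\varphi_r\in V_r$ by $\langle\varphi_r,\varphi\rangle_\alpha=\langle w,\varphi\rangle_\alpha$ for all $\varphi\in V_r$, and write $N(w,r)=(\fint_{Q_r}G_w^2)^{1/2}$. Then
\[
N(\varphi_r,r)\le Cr^{\beta-\beta_2}N(w,r)+C\|f\|_{L^\infty(\Phi(Q_r))},
\]
and $z=w-\varphi_r$ satisfies the hypotheses of Lemma \ref{Lflat}. That lemma gives
\[
\sup_{Q_{r/2}}|z|\le CrN(z,r)+C\fint_{Q_r}|z|\le Cr^{1-\beta_2}N(z,r),
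\]
and hence $G_z\le C(r/y_3)^{1-\beta_2}N(z,r)$ on $Q_{r/2}$. Since $\beta_2>\frac12$, we get $N(z,\vartheta r)\le C\vartheta^{\beta_2-1}N(z,r)$ for $\vartheta\le\frac12$.

{\bf (iii) Iteration.} Adding the estimates for $z$ and $\varphi_r$, we obtain
\[
N(w,\vartheta r)\le C\big(\vartheta^{\beta_2-1}+\vartheta^{-3/2}r^{\beta-\beta_2}\big)N(w,r)+C\vartheta^{-3/2}\|f\|_{L^\infty(\Phi(Q_r))}.
\]
We choose $\vartheta$, and then $r_0$, so that the coefficient of $N(w,r)$ is at most $\vartheta^{\beta_1-1}$ for $r\le r_0$. Iterating and returning to $u$ proves the proposition.
\end{proof}

To reach $L^p$ we use the following form of \cite[Theorem 3.3]{Shen05}.

\begin{lemma}\label{Lshen}
Let $\Omega$ be a bounded Lipschitz domain, $p_1>2$, and $T$ a bounded sublinear operator on $L^2(\Omega)$. Suppose that
\begin{equation}\label{rhi}
\Big(\fint_{\Omega\cap B}|Tf|^{p_1}\Big)^{1/p_1}\le N\Big(\fint_{\Omega\cap4B}|Tf|^2\Big)^{1/2}
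\end{equation}
for every ball $B$ of radius less than $r_1$ that is centered on $\Gamma$ or satisfies $8B\subset\Omega$, and for every bounded $f$ vanishing on $\Omega\cap8B$. Then $T$ is bounded on $L^p(\Omega)$ for $2<p<p_1$. The bound depends only on $\Omega$, $p$, $p_1$, $N$, $r_1$ and the norm of $T$ on $L^2(\Omega)$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
{\bf (i)} We may assume that $\beta_1>\frac12$. By Proposition \ref{Pdec} and \eqref{L2},
\[
\fint_{\Omega\cap B(x,s)}|\nabla u|^2\le Cs^{2\beta_1-2}\|f\|^2_{L^\infty(\Omega)}
\]
for $x\in\Gamma$. The same bound then holds for $x\in\Omega$ and $s\ge d(x)/2$. For $s<d(x)/2$ it follows from the interior $W^{1,p}$ estimate in $B(x,d(x))$, with $3/p=1-\beta_1$. Morrey's lemma gives (i).

{\bf (ii)} First let $2<p<p_1<1/(1-\beta)$, and choose $\beta_1$ with $p_1(1-\beta_1)<1$. We apply Lemma \ref{Lshen} to $Tf=G_u$, which is bounded on $L^2$ by \eqref{L2}. If $8B\subset\Omega$, then $\mu(d)$ is comparable to a constant on $4B$, and \eqref{rhi} follows from interior estimates for $u$ and $\nabla u$.

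Now let $B$ be centered on $\Gamma$, with radius $r<r_0/2$. Let $x\in\Omega\cap B$, and let $\bar x\in\Gamma$ be a nearest point. Then
\[
B(x,d(x)/2)\subset B(\bar x,2d(x))\subset B(\bar x,2r)\subset4B .
\]
Interior estimates and Proposition \ref{Pdec} at $\bar x$ give
\[
G_u(x)\le C\Big(\fint_{B(x,d(x)/2)}G_u^2\Big)^{1/2}\le C\Big(\frac r{d(x)}\Big)^{1-\beta_1}\Big(\fint_{\Omega\cap4B}G_u^2\Big)^{1/2}.
\]
Integrating the power $p_1$ over $\Omega\cap B$ proves \eqref{rhi}. Hence $\|\nabla u\|_{L^p}\le C\|f\|_{L^p}$.

If $\tilde u$ is the solution with datum $\tilde f$, then \eqref{weak} gives $\int\tilde f:\nabla u=\int f:\nabla\tilde u$. So the gradient estimates for $p$ and $p'$ are equivalent, which covers $1/\beta<p<2$. The bound for $u$ follows because $u$ has mean zero. The bound for $\pi$ follows from $\nabla\pi=\div(2\D u-f)$ and Ne\v{c}as' inequality.

{\bf (iii)} Let $p=1/(1-\beta)$. Take a $\C^{1,\beta}$ domain whose boundary contains an open piece $\Gamma_0$ of the graph $x_3=\psi(x_1)$, where
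\[
\psi'(x_1)=\sum_{k\ge1}2^{-k\beta}\cos(2^kx_1).
\]
For $\eta\in C_c^\infty(\R^2)$, the Fourier transform of $\eta\psi'$ at $(2^k,0)$ is $(\frac12\int\eta+o(1))2^{-k\beta}$. A compactly supported function in $W^{\beta,p}(\R^2)$ has Fourier transform $o(|\xi|^{-\beta})$. So $\psi'$ belongs to $W^{\beta,p}$ on no open subset of $\R^2$.

Fix $\alpha>0$. The solutions with $f=0$ and $F\in C_c^\infty(\Omega)$ are dense in $V$. Indeed, a field $\varphi$ orthogonal to all of them for the form in \eqref{weak} satisfies $\int F\cdot\varphi=0$ for all such $F$. The space $V$ contains fields whose first component does not vanish identically on $\Gamma_0$, namely Piola transforms of suitable smooth fields. Hence some solution $u$ with $F\in C_c^\infty(\Omega)$ has this property too.

By (i), $u$ is continuous on $\overline\Omega$, so $|u_1|$ is bounded below on an open part of $\Gamma_0$. There, $u\cdot n=0$ gives $\psi'=u_3/u_1$. If $u$ were in $W^{1,p}(\Omega)$, its trace would be in $W^{\beta,p}$, and so would this quotient. That is impossible. Since $F$ can be replaced by a bounded $f$, \eqref{Wp} fails for all exponents $p\ge1/(1-\beta)$. By the duality used in (ii), it also fails for all $1<p\le1/\beta$.
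\end{proof}

\begin{remark}\rm
Let $u_\alpha$ solve \eqref{S} with $F=0$, and let $u_\infty$ be the no-slip solution. The energy identity gives $u_\alpha\to u_\infty$ in $H^1(\Omega)$ as $\alpha\to\infty$. By Theorem \ref{T2}, interpolation and density, the convergence holds in $W^{1,p}(\Omega)$ when $f\in L^p\cap L^2$ and $|\frac1p-\frac12|<\beta-\frac12$. It is uniform when $f$ is bounded and $\beta>\frac12$. In the domains of Theorem \ref{T1}, by contrast, all no-slip solutions with smooth force are bounded, while every finite friction admits an unbounded one.
\end{remark}

\end{document}
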